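\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\hyp}{{}_2F_1}

\begin{document}

\title{\textbf{A short derivation of the conservation laws for\\
time-fractional subdiffusion and diffusion-wave equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lukashchuk showed that the diffusion equation with a Riemann--Liouville or
Caputo time derivative of order $\alpha\in(0,2)$ is nonlinearly self-adjoint,
and that each of its Lie point symmetries yields an explicit conserved vector.
A short self-contained proof of this result is given. Both derivatives are
products of ordinary differentiations and one fractional integration. The
Lagrange identities for these factors are the product rule and Fubini's
theorem, and one telescoping sum produces the conserved density for both
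derivatives and all orders. No Lagrangian, Euler--Lagrange operator or Noether
identity enters the proof. The fractional Noether identity and the tabulated
conserved vectors are recovered afterwards.
\end{abstract}

\section{Introduction}

This paper concerns the construction of conservation laws from the symmetries
of time-fractional diffusion equations. These equations are not variational,
so Noether's theorem does not apply to them directly. Lukashchuk \cite{L}
overcame this by adapting Ibragimov's method of nonlinear self-adjointness
\cite{Ibr}. His argument introduces a formal Lagrangian and a fractional
Euler--Lagrange operator. It then writes down fractional Noether operators,
separately for the Riemann--Liouville and Caputo derivatives, and deduces the
conservation law from an operator identity connecting these objects. In
\cite{L} the verification of this identity is left to the reader. An identity
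of this kind is proved in a more general setting in \cite{L2}.

For equations of integer order, Anco \cite{A1,A2} showed that Ibragimov's
formula is equivalent to an older one, which pairs a solution of the linearized
equation with a solution of its adjoint \cite{Cav,AB}. That idea is followed
here. In the fractional case it requires a pointwise Lagrange identity for a
nonlocal operator. The closest precursor of \cite{L} in this respect is the
integration by parts formula of Atanackovi\'c, Konjik, Pilipovi\'c and Simi\'c
\cite{AKPS}, for $\alpha<1$ and absolutely continuous functions. Double
integrals over the past and the future are also familiar from delay equations
\cite{Hale} and from nonlocal Noether theorems \cite{BS,HL}, where they are
treated by splitting the domain of integration or by step functions. Cardone
and Frasca-Caccia \cite{CF} obtained several of the Riemann--Liouville vectors
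of \cite{L} directly from multipliers. Their argument does not give the formula
for a general symmetry and a general solution of the adjoint equation.

In the present paper that formula is proved by factoring the fractional
derivative. The Lagrange identity is needed only for $D_t$ and for one
fractional integral, since it passes to products just as it does for ordinary
differential operators. The ingredients are classical, and the simplification
lies in their arrangement. The variational apparatus is dropped, the two
derivatives are treated by one argument, and the densities come out of this
argument instead of being proposed and then checked. The theorem is stated in
Section~\ref{s:thm}, and its whole proof is Section~\ref{s:proof}. The later
sections recover the Noether identity and the explicit vectors of \cite{L}.
Tables of \cite{L} are cited as numbered in its arXiv version.

\section{Description of the method}

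\subsection{Time-fractional diffusion equations}\label{s:eq}

Let $0<t<T\le\infty$, let $x$ range over an interval, and consider
\begin{equation}\label{eq}
E\equiv\cD u-K(u)_{xx}=0,\qquad K'=k,
\end{equation}
where the diffusion coefficient $k(u)$ is smooth and $\cD$ is a time derivative
of order $\alpha\in(0,2)$. Put $n=[\alpha]+1$, $\nu=n-\alpha\in(0,1]$ and
$\kappa(s)=s^{\nu-1}/\Gamma(\nu)$. The left and right fractional integrals of
order $\nu$ are
\[
Af={}_0I_t^{\nu}f=\int_0^t\kappa(t-\tau)f(\tau)\,d\tau,\qquad
A^*g={}_tI_T^{\nu}g=\int_t^T\kappa(\mu-t)g(\mu)\,d\mu,
\]
with $x$ as a parameter. The two choices of $\cD$ and their adjoints are
\begin{align*}
&\text{Riemann--Liouville:}&\cD&=D_t^nA,&\cD^*&=A^*(-D_t)^n,\\
&\text{Caputo:}&\cD&=AD_t^n,&\cD^*&=(-D_t)^nA^*.
\end{align*}
As usual, ${}_0D_t^{\alpha-1-j}=D_t^{n-1-j}A$ and
${}_tD_T^{\alpha-1-j}=(-D_t)^{n-1-j}A^*$ for $0\le j<n$. Following \cite{L}, let
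\[
J(f,g)=\int_0^t\!\!\int_t^T\kappa(\mu-\tau)f(\tau)g(\mu)\,d\mu\,d\tau .
\]

Throughout Section~2 it is assumed only that the equations make classical
sense. That is, the derivatives that occur exist and are continuous for
$0<t<T$, and $A$, $A^*$ act on functions continuous on $(0,T)$ for which the
integrals converge absolutely. Integrable singularities at both endpoints are
allowed. For such functions $Af$, $A|f|$, $A^*g$ and $A^*|g|$ are continuous on
$(0,T)$. Indeed, the part of the integral near $t$ is the convolution of an
integrable function with a bounded one, and dominated convergence applies to
the rest.

\subsection{Conserved vectors and nonlinear self-adjointness}\label{s:thm}

A vector $(C^t,C^x)$ is \textit{conserved} if $D_tC^t+D_xC^x=0$ on the
solutions of Eq.~(\ref{eq}). Eq.~(\ref{eq}) is \textit{nonlinearly
self-adjoint} if some substitution $v=\varphi(t,x,u)\not\equiv0$ satisfies the
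\textit{adjoint equation}
\begin{equation}\label{adj}
\cD^*v=k(u)v_{xx}
\end{equation}
for every solution $u$.

A generator $X=\xi^0\partial_t+\xi^1\partial_x+\eta\,\partial_u$ has the
characteristic $W=\eta-\xi^0u_t-\xi^1u_x$. Its prolongation \cite{GKL,L} to
functions of $t,x,u,\cD u,u_x,u_{xx}$ is
\begin{equation}\label{prol}
\tilde X=\xi^0D_t+\xi^1D_x+W\partial_u+(\cD W)\,\partial_{\cD u}
+W_x\partial_{u_x}+W_{xx}\partial_{u_{xx}},
\end{equation}
where the subscripts $t$ and $x$ denote total derivatives. In particular,
\begin{equation}\label{XE}
\tilde XE=\xi^0D_tE+\xi^1D_xE+\cD W-(kW)_{xx}.
\end{equation}
The generator is a \textit{Lie point symmetry} if $\tilde XE=0$ on solutions,
that is, if on solutions
\begin{equation}\label{lin}
\cD W=(kW)_{xx}.
\end{equation}
The main result of \cite{L} can now be stated.

\medskip\noindent\textbf{Theorem.}
{\itshape Let $\alpha\in(0,2)$ and let $k$ be arbitrary.

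\smallskip\noindent\textup{(a)} Eq.~(\ref{eq}) is nonlinearly self-adjoint.
For every $u$, Eq.~(\ref{adj}) is satisfied by the linear combinations of the
functions $p(t)$ and $xp(t)$, where $1\le j\le\lceil\alpha\rceil$ and
\[
p=t^{j-1}\ \ \text{(Riemann--Liouville)},\qquad
p=(T-t)^{\alpha-j}\ \ \text{(Caputo)}.
\]
As in \textup{\cite{L}}, the Caputo case of this part presupposes $T<\infty$.

\smallskip\noindent\textup{(b)} For every Lie point symmetry and every
substitution $v$ satisfying (\ref{adj}) on solutions, the vector
\begin{equation}\label{C}
C^t=B(W,v),\qquad C^x=v_x\,kW-v\,(kW)_x
\end{equation}
is conserved. Here, for the Riemann--Liouville and Caputo derivatives
respectively,
\begin{align}
B(f,g)&=\sum_{j=0}^{n-1}(-1)^j\,({}_0D_t^{\alpha-1-j}f)\,D_t^jg
        -(-1)^nJ(f,D_t^ng),\label{BRL}\\
B(f,g)&=\sum_{j=0}^{n-1}(D_t^jf)\;{}_tD_T^{\alpha-1-j}g-J(D_t^nf,g).\label{BC}
\end{align}}

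\subsection{Lagrange identity and proof of the theorem}\label{s:proof}

\textit{One factor.} Put $D_t^*=-D_t$, $[f,g]_{D_t}=fg$ and $[f,g]_A=-J(f,g)$.
Then
\begin{equation}\label{one}
D_t[f,g]_P=g\,Pf-f\,P^*g\qquad\text{for }P=D_t\text{ and }P=A.
\end{equation}
For $P=D_t$ this is the product rule. For $P=A$, fix $0<s<t<T$. For almost all
pairs $\tau<\mu$,
\[
\mathbf 1_{\tau<t<\mu}-\mathbf 1_{\tau<s<\mu}
=\mathbf 1_{s<\tau<t}-\mathbf 1_{s<\mu<t}.
\]
Multiplying by $\kappa(\mu-\tau)f(\tau)g(\mu)$ and integrating over
$0<\tau<\mu<T$ gives
\[
J(f,g)\Big|_s^t=\int_s^t\bigl(f\,A^*g-g\,Af\bigr).
\]
All four double integrals converge absolutely. On the left,
$J(|f|,|g|)\le (A^*|g|)\int_0^t|f|$ because $\kappa$ is nonincreasing. On the
right, $|f|A^*|g|$ and $|g|A|f|$ are continuous on $[s,t]$. Since the integrand
on the right is continuous, (\ref{one}) follows.

\smallskip
\textit{A product.} Write $\cD=P_1\cdots P_{n+1}$, where one factor is $A$ and
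the others are $D_t$. Move the factors from $f$ to $g$ one at a time:
\[
f_i=P_{i+1}\cdots P_{n+1}f,\qquad g_i=P_i^*\cdots P_1^*g,\qquad 0\le i\le n+1.
\]
By (\ref{one}), $D_t[f_i,g_{i-1}]_{P_i}=f_{i-1}g_{i-1}-f_ig_i$. The sum over
$i$ telescopes:
\begin{equation}\label{lag}
D_tB(f,g)=g\,\cD f-f\,\cD^*g,\qquad
B(f,g)=\sum_{i=1}^{n+1}[f_i,g_{i-1}]_{P_i}.
\end{equation}
Term by term, this sum is (\ref{BRL}) when $A$ is the last factor (put
$i=j+1$), and (\ref{BC}) when $A$ is the first factor (put $i=n+1-j$). In both
cases the factor $A$ supplies the term with $J$.

\smallskip
\textit{The conservation law.} By (\ref{lag}) and the product rule in $x$, the
vector (\ref{C}) satisfies
\begin{equation}\label{main}
D_tC^t+D_xC^x=v\,\bigl(\cD W-(kW)_{xx}\bigr)-W\,\bigl(\cD^*v-kv_{xx}\bigr).
\end{equation}
On solutions both brackets vanish, by (\ref{lin}) and (\ref{adj}). This
proves~(b).

In (a) one has $v_{xx}=0$, so it suffices that $\cD^*p=0$. This holds because
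$D_t^n$ annihilates both $t^{j-1}$ and
$A^*(T-t)^{\alpha-j}=\mathrm{const}\cdot(T-t)^{n-j}$. The last equality follows
from the substitution $\mu=t+(T-t)w$. The theorem is proved.\hfill$\square$

\subsection{Fractional Noether operators}

In \cite{L} the result is expressed through the Noether operators. On a
function $L(t,x,u,\cD u,u_x,u_{xx})$ they act by
\[
\mathcal N^tL=\xi^0L+B(W,L_{\cD u}),\qquad
\mathcal N^xL=\xi^1L+W\,(L_{u_x}-D_xL_{u_{xx}})+W_xL_{u_{xx}}.
\]
The formal Lagrangian $\mathcal L=vE$ has $\mathcal L_{\cD u}=v$,
$\mathcal L_{u_x}=-2vk'u_x$ and $\mathcal L_{u_{xx}}=-vk$. Hence
\begin{equation}\label{NL}
\mathcal N^t\mathcal L=C^t+\xi^0vE,\qquad \mathcal N^x\mathcal L=C^x+\xi^1vE,
\end{equation}
and on solutions (\ref{C}) is exactly the vector
$(\mathcal N^t\mathcal L,\mathcal N^x\mathcal L)$ of \cite{L}.

The operator identity, which was not used above, also follows from (\ref{lag}).
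For any $L$,
\begin{align*}
D_t\mathcal N^tL&=D_t(\xi^0L)+L_{\cD u}\,\cD W-W\,\cD^*L_{\cD u},\\
D_x\mathcal N^xL&=D_x(\xi^1L)+W_xL_{u_x}+W_{xx}L_{u_{xx}}
                  +W\,(D_xL_{u_x}-D_x^2L_{u_{xx}}).
\end{align*}
Let $\delta L/\delta u=L_u+\cD^*L_{\cD u}-D_xL_{u_x}+D_x^2L_{u_{xx}}$. Adding
the two lines and comparing with (\ref{prol}) gives the fractional Noether
identity
\[
\tilde XL+(D_t\xi^0+D_x\xi^1)L
=W\frac{\delta L}{\delta u}+D_t\mathcal N^tL+D_x\mathcal N^xL .
\]

\section{Conservation laws for the linear equation}

From here on the symmetries found in \cite{GKL} are considered, with
$\alpha\ne1$. Put $\theta=tD_t$, and let $f=u$ in the Riemann--Liouville case
and $f=D_t^nu$ in the Caputo case. So that these symmetries can be applied, $u$
is taken to be smooth for $0<t<T$, with each $\theta^iD_x^jf=O(t^{-\delta})$ as
$t\to0$ for some $\delta<1$, locally uniformly in $x$. This allows the usual
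singularity $f\sim t^{\alpha-n}$. The integral
$Af=t^\nu\int_0^1\kappa(1-w)f(tw)\,dw$ may then be differentiated under the
integral sign, which gives $AD_x=D_xA$ and $A\theta=(\theta-\nu)A$. Since
$D_t\theta=(\theta+1)D_t$, both derivatives satisfy
\begin{equation}\label{scal}
\cD D_x=D_x\cD,\qquad \cD\theta=(\theta+\alpha)\cD .
\end{equation}

Let $k=1$. By (\ref{scal}), Eq.~(\ref{lin}) holds for
\[
W=u_x,\qquad W=2tu_t+\alpha xu_x,\qquad W=u,\qquad W=h,
\]
where $h(t,x)$ is any solution of $\cD h=h_{xx}$. Up to sign, these are the
characteristics used in \cite{L}. Let $\varphi(t,x)$ be any solution of
$\cD^*\varphi=\varphi_{xx}$. Examples are the functions in (a), and $e^{x-t}$
when $T=\infty$. (They should replace the examples $t^{\alpha-1}x$ and $tx$ of
\cite{L}, which do not solve the adjoint equation.) The theorem gives
$C^x=\varphi_xW-\varphi W_x$ and the following densities.

\medskip\noindent\textbf{Case 1.} \textit{Subdiffusion} ($0<\alpha<1$).
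\begin{align*}
&\text{Riemann--Liouville:}&C^t&=\varphi\,{}_0I_t^{1-\alpha}W+J(W,\varphi_t),\\
&\text{Caputo:}&C^t&=W\,{}_tI_T^{1-\alpha}\varphi-J(W_t,\varphi).
\end{align*}

\noindent\textbf{Case 2.} \textit{Diffusion-wave regime} ($1<\alpha<2$).
\begin{align*}
&\text{Riemann--Liouville:}&C^t&=\varphi\,{}_0D_t^{\alpha-1}W
   -\varphi_t\,{}_0I_t^{2-\alpha}W-J(W,\varphi_{tt}),\\
&\text{Caputo:}&C^t&=W\,{}_tD_T^{\alpha-1}\varphi
   +W_t\,{}_tI_T^{2-\alpha}\varphi-J(W_{tt},\varphi).
\end{align*}
These are the four families of \cite{L}. The alternative ways of writing them
that are given there for the first two characteristics are not repeated.

\section{Conservation laws for the nonlinear equation}

\subsection{Symmetries and multipliers}

It is not necessary to evaluate (\ref{C}) for each symmetry and each
substitution. Let $q=1$ or $q=x$, and let $M_p$ satisfy $D_tM_p=p(t)\,\cD u$.
As observed in \cite{CF}, the vector
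\begin{equation}\label{mult}
C[pq]=\bigl(qM_p,\ p\,(q'K-qku_x)\bigr)
\end{equation}
has divergence $pqE$, since $q''=0$. The notation $C[\,\cdot\,]$ is extended to
sums by linearity.

Suppose that $\tilde XE=\lambda E$ for all $u$, and take $v$ from (a). By
(\ref{XE}) and (\ref{main}), the vector (\ref{NL}) has divergence $\hat vE$,
where
\[
\hat v=\lambda v+(\xi^0v)_t+(\xi^1v)_x .
\]
This is the usual action of a symmetry on a multiplier \cite{A1}. In all cases
below $\hat v$ is a sum of products $pq$. Hence (\ref{NL}) differs from
$C[\hat v]$ by a vector whose divergence vanishes for every $u$, whether or not
$u$ is a solution. Such vectors are regarded as trivial, and the correspondence
between symmetries and conserved vectors is understood up to them. It is given
by Table~\ref{tab}.

\begin{table}[ht]
\caption{The multiplier $\hat v$ produced from $v=p(t)x^m$, $m=0,1$. The marks
RL and C restrict a row to the Riemann--Liouville and Caputo derivative,
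respectively.}\label{tab}
\centering\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Symmetry & $k(u)$ & $\lambda$ & $\hat v$\\
\hline
$X_1=\partial_x$ & any & $0$ & $mp$\\
$X_2=2t\partial_t+\alpha x\partial_x$ & any & $-2\alpha$
   & $\bigl(2tp'+(2-\alpha+\alpha m)p\bigr)x^m$\\
$X_3^{(1)}=\beta x\partial_x+2u\partial_u$ & $u^\beta$ & $2$
   & $(2+\beta+\beta m)\,p\,x^m$\\
$X_3^{(2)}=x\partial_x+2\partial_u$ & $e^u$ (C) & $0$ & $(1+m)\,p\,x^m$\\
$X_4^{(1)}=x^2\partial_x-3xu\partial_u$ & $u^{-4/3}$ & $-3x$ & $(m-1)\,p\,x$\\
$X_4^{(2)}=t^2\partial_t+(\alpha-1)tu\partial_u$
   & $u^{2\alpha/(1-\alpha)}$ (RL) & $-(1+\alpha)t$
   & $\bigl(t^2p'+(1-\alpha)tp\bigr)x^m$\\
\hline
\end{tabular}
\end{table}

The values of $\lambda$ are checked on the two terms of $E$ separately. For
these generators,
\[
\tilde X(K_{xx})=(k\eta)_{xx}-2\xi^1_xK_{xx}-\xi^1_{xx}K_x,\qquad
\tilde X(\cD u)=\cD(\eta-\xi^0u_t)+\xi^0D_t\cD u .
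\]
The first expression equals $\lambda K_{xx}$, because $(ku)_x=(\beta+1)K_x$ for
$k=u^\beta$ and $k_x=K_x$ for $k=e^u$. The second equals $\lambda\cD u$ by
inspection when $\xi^0=0$, and by (\ref{scal}) for $X_2$.

For $X_4^{(2)}$ one has $\eta-\xi^0u_t=-tg$ with $g=(\theta+1-\alpha)u$. The
commutation rules above give $\cD g=(\theta+1)\cD u$ and
${}_0D_t^{\alpha-1}g=t\,\cD u$. Applying $D_t^n$ to
$A(tg)=tAg-\nu\,{}_0I_t^{\nu+1}g$ therefore yields
\begin{equation}\label{proj}
\cD(tg)=t\,\cD g+\alpha\,{}_0D_t^{\alpha-1}g=t\,(\theta+1+\alpha)\cD u,
\end{equation}
so that $\lambda=-(1+\alpha)t$.

\subsection{The Riemann--Liouville derivative}

For a polynomial $p$ one can take the finite sum
\[
M_p=\sum_{j\ge0}(-1)^jp^{(j)}\,{}_0D_t^{\alpha-1-j}u,
\]
whose time derivative telescopes to $p\,\cD u$. Derivatives of negative order
mean integrals. For $\deg p<n$ this formula is in \cite{CF}.

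For $\alpha<1$, the multipliers $1,x,t,tx$ in (\ref{mult}) give the four
subdiffusion vectors of \cite{L}. For $\alpha>1$, the multipliers
$1,t,x,tx,t^2,t^2x$ give vectors 1--6 of \cite[Table~1]{L}. The last term in
the density of vector~6 there should read $2x\,{}_0I_t^{3-\alpha}u$. All these
vectors are conserved for every $k$.

Setting $p=1$ and $p=t$ in Table~\ref{tab} gives the correspondences stated in
\cite{L}, including its Table~2. For either derivative there is one exception:
$X_3^{(1)}$ gives a trivial vector if $(\beta,m)=(-2,0)$ or $(-1,1)$.

\subsection{The Caputo derivative}

Let $T<\infty$ and $p_\gamma=(T-t)^\gamma$. Since
$tp_\gamma'=\gamma(p_\gamma-Tp_{\gamma-1})$, the symmetry $X_2$ turns
$p_\gamma x^m$ into a combination of $p_\gamma x^m$ and $p_{\gamma-1}x^m$. The
other Caputo symmetries in Table~\ref{tab} do not change $\gamma$. Thus the
multipliers that occur are $p_\gamma x^m$ with
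$\gamma=\alpha-1,\dots,\alpha-n-1$, and the conserved vectors are (\ref{mult})
with $M_p=\int_0^tp\,\cD u$.

It remains to compare these densities with the closed forms in \cite{L}. This
uses the formulae
\begin{equation}\label{beta}
\int_0^zw^{a-1}(1-w)^{b-1}dw=\frac{z^a}{a}\,\hyp(a,1-b;a+1;z)
=\frac{z^a(1-z)^b}{a}\,\hyp(a+b,1;a+1;z)
\end{equation}
from \cite[8.17.7--8]{DLMF}. They hold for $a>0$, $0\le z<1$ and, by
analyticity, all $b$. Put $y=D_t^{n-1}u$ and $z=(t-\tau)/(T-\tau)$. Fubini's
theorem gives $M_{p_\gamma}=\int_0^tG_\gamma\,y_\tau\,d\tau$, where
\[
G_\gamma=\int_\tau^tp_\gamma(s)\kappa(s-\tau)\,ds
=\frac{(T-t)^{\gamma+1}(t-\tau)^\nu}{\Gamma(\nu+1)(T-\tau)}\,
\hyp(\nu+\gamma+1,1;\nu+1;z)
\]
by the substitution $s=\tau+(T-\tau)w$ and (\ref{beta}).

For $\gamma=\alpha-n-1$ the hypergeometric factor equals $1$, and
\[
M_{p_\gamma}=(T-t)^{\alpha-n}\;{}_0I_t^{n+1-\alpha}\Bigl(\frac{D_t^nu}{T-t}\Bigr).
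\]
This gives vectors 2, 4 of \cite[Table~3]{L} and vectors 1, 4 of
\cite[Table~5]{L}.

For the remaining values $\gamma>-1$, differentiation of
$G_\gamma=\int_0^{t-\tau}p_\gamma(\tau+r)\kappa(r)\,dr$ gives
\[
-\partial_\tau G_\gamma=p_\gamma(t)\kappa(t-\tau)+\gamma G_{\gamma-1}
=p_\gamma(t)\kappa(t-\tau)\,(1-z)\,\hyp(\nu+\gamma,1;\nu;z).
\]
To check the last equality, divide by $p_\gamma(t)\kappa(t-\tau)$. Both sides
become $1+\gamma\sum_{i\ge1}(\nu+\gamma)_{i-1}z^i/(\nu)_i$, where $(a)_i$ is
the rising factorial. Now integrate by parts in $\tau$ and add the
time-independent term $y(0,x)\int_0^Tp_\gamma\kappa\,ds$. The density becomes
\[
M_{p_\gamma}=y(0,x)\int_t^Tp_\gamma\kappa\,ds
+(T-t)^{\gamma+1}\int_0^t\kappa(t-\tau)\,\hyp(\nu+\gamma,1;\nu;z)\,
\frac{y(\tau,x)}{T-\tau}\,d\tau,
\]
and by (\ref{beta}),
\[
\int_t^Tp_\gamma\kappa\,ds
=\frac{T^{\gamma+\nu}(1-t/T)^{\gamma+1}}{(\gamma+1)\Gamma(\nu)}\,
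\hyp\Bigl(\gamma+1,1-\nu;\gamma+2;1-\frac tT\Bigr).
\]
For $\gamma=\alpha-n$ the last integral is the function $\Phi$ of \cite{L}.
This gives vectors 1, 3 of its Table~3 and vectors 2, 5 of its Table~5. For
$n=2$ and $\gamma=\alpha-1$ one obtains vectors 3, 6 of its Table~5, where the
printed function $\Psi$ should be multiplied by $T$. With this numbering,
Table~\ref{tab} gives Tables 4 and~6 of \cite{L}, an entry with two numbers
meaning a linear combination of the two vectors.

Finally, let $\alpha>1$ and $u_t(0,x)=0$. The two fractional derivatives agree
on functions that vanish at $t=0$ together with their first derivative, and the
Caputo derivative annihilates $1$ and $t$. Applying (\ref{proj}) to $u-u(0,x)$
therefore shows that the last row of Table~\ref{tab} holds for the Caputo
derivative as well. Since
\[
t^2p_\gamma'+(1-\alpha)tp_\gamma
=-\gamma T^2p_{\gamma-1}+(2\gamma+1-\alpha)Tp_\gamma
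+(\alpha-1-\gamma)p_{\gamma+1},
\]
this conditional symmetry combines three of the vectors for $\gamma=\alpha-2$
and two for $\gamma=\alpha-1$, as stated in \cite{L}.

\section{Conclusion}

The conservation theorem of \cite{L} rests on the product rule, one application
of Fubini's theorem and a telescoping sum. The Riemann--Liouville and Caputo
densities differ only in the position of the factor $A$. Neither the number nor
the order of the factors matters in (\ref{lag}). Part~(b) therefore holds, with
the same proof and with $B$ defined by (\ref{lag}), for every $\alpha>0$ and
for any product of differentiations and fractional integrations of orders in
$(0,1]$, such as the Hilfer derivative.

\end{document}
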